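# A short proof that small point singularities of stationary MHD flows are Landau solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Wang and Wang studied stationary MHD flows in a punctured ball with $|u|\le \varepsilon/|x|$ and $|B|\le M/|x|$. They proved that such a flow is a Landau solution to leading order, provided a certain magnetic flux integral vanishes. We give a short proof based on one pointwise estimate for the linear Stokes system, applied twice. The proof also shows that the flux hypothesis always holds, and it makes the dependence of the bounds on the data explicit.

## 1. Introduction

Let $D_r=\{x\in\mathbb R^3:|x|<r\}$, $D=D_2$ and $D^*=D\setminus\{0\}$. We write $(v\otimes w)_{ij}=v_iw_j$, $(\nabla v)_{ij}=\partial_jv_i$ and $(\operatorname{div}H)_i=\partial_jH_{ij}$. Pointwise inequalities are meant almost everywhere. The letter $C$ always denotes an absolute constant.

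For a velocity $u$ and a magnetic field $B$, put
$$F=B\otimes B-u\otimes u,\qquad G=u\otimes B-B\otimes u .$$
The stationary MHD system with a point force $b\in\mathbb R^3$ at the origin is
$$-\Delta u+\nabla p=\operatorname{div}F+b\delta,\qquad -\Delta B=\operatorname{div}G,\qquad \operatorname{div}u=\operatorname{div}B=0. \tag{1}$$
Its flux tensors are $T_1=-\nabla u-(\nabla u)^T-F+pI$ and $T_2=-\nabla B-G$. Define
$$L_1(\zeta)=\int(-u\cdot\Delta\zeta+F:\nabla\zeta),\qquad L_2(\zeta)=\int(-B\cdot\Delta\zeta+G:\nabla\zeta).$$

A *very weak solution* in $D^*$ is a pair of weakly divergence-free fields $u,B\in L^2_{\rm loc}(D^*)$ such that $L_1(\zeta)=0$ for all solenoidal $\zeta\in C_c^\infty(D^*)$ and $L_2(\zeta)=0$ for all $\zeta\in C_c^\infty(D^*)$. Thus the induction equation, which has no pressure, holds in distributions. This is how it is used in [9]. The definition printed there tests $L_2$ only on solenoidal fields, but the theorem would be false under that literal reading; see Section 6.

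Let $U^b$ be the Landau solution with force $b$, and set
$$[v]_q=\|v\|_{W^{1,q}(D_1)}+\sup_{D_1}|x|^{3/q-1}|v(x)|.$$

**Theorem.** *Let $(u,B)$ be a very weak solution in $D^*$ with*
$$|u(x)|\le \frac a{|x|},\qquad |B(x)|\le \frac M{|x|}. \tag{2}$$

*(i) There are $b\in\mathbb R^3$ and a function $p\in L^1_{\rm loc}(D)$, unique up to a constant, such that (1) holds in distributions in $D$. The functions $u,B,p$ are smooth in $D^*$, and*
$$\int_{|x|=1}T_1n=b,\qquad \int_{|x|=1}T_2n=0. \tag{3}$$

*(ii) There is an absolute constant $\varepsilon_0>0$ such that, if $1<q<3$ and $a\le\varepsilon_0(3-q)$, then*
$$|b|\le Ca,\qquad [B]_q\le CM,\qquad [u-U^b]_q\le C(a+M^2).$$
*No smallness of $M$ is required.*

### Previous results

The case $B=0$ is due to Miura and Tsai [4]. They built on the work of Kim and Kozono [2] on removable singularities and of Korolev and Šverák [3] on exterior flows.

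The MHD result is Theorem 1.1 of Zhang, Wang and Wang [9]. There the second identity in (3) is a hypothesis, verified for two axisymmetric classes. The smallness threshold is an unspecified $\varepsilon(q)$, and the bound on $[u-U^b]_q$ is an unspecified function of $a$ and $M$. I know of no other proof. The later paper [8] concerns axisymmetric self-similar solutions.

The proof in [9] follows [4]. It derives scale-invariant bounds on the derivatives and the pressure. It then localizes $B$ and $u-U^b$, correcting the divergence of the latter. For each of the two resulting boundary value problems, it uses Lorentz space inequalities to obtain existence in one Sobolev space and uniqueness in a larger one. Separate arguments give the pointwise bounds and the extension to large $M$.

### What is new

The main contribution is the proof. We obtain the pointwise bound first, by iterating a scalar integral inequality for the given solution. The Sobolev bound then follows at once. The same linear lemma handles $B$ and $u-U^b$, for every $M$. We need no Lorentz spaces, boundary value problems, divergence correction, existence and uniqueness theory, or pointwise bounds on $\nabla u$, $\nabla B$ and $p$.

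The statement also improves on [9]. The flux hypothesis becomes a conclusion, and the dependence on $q$, $a$ and $M$ is explicit. In particular, the Theorem contains Theorem 1.1 and Corollaries 1.1 and 1.2 of [9].

We keep two ideas from the earlier proofs: subtracting $U^b$ to cancel the Dirac mass [4], and estimating $B$ before $u$ [9]. Weighted pointwise estimates of Stokes potentials are a classical tool, used at infinity in [3].

## 2. Classical facts

We use de Rham's theorem: a vector distribution in $D$ that annihilates all solenoidal test fields is a gradient [6, Ch. I, Prop. 1.1]. We also use the following three facts.

**The Stokes potential** ([1, §IV.2], [5, Ch. II]). The fundamental solution of the Stokes system is
$$E(x)=\frac1{8\pi}\Big(\frac I{|x|}+\frac{x\otimes x}{|x|^3}\Big),\qquad Q(x)=\frac{x}{4\pi|x|^3}.$$
For a matrix field $H\in L^1(D)$, extended by zero, let $SH=E*\operatorname{div}H$ and $\Pi H=Q*\operatorname{div}H$. Then $(v,\pi)=(SH,\Pi H)$ solves
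$$-\Delta v+\nabla\pi=\operatorname{div}H,\qquad \operatorname{div}v=0. \tag{4}$$
The bound $|\nabla E|\le C|x|^{-2}$ and the Calderón–Zygmund theorem give
$$|SH(x)|\le C\int_D\frac{|H(y)|}{|x-y|^2}\,dy, \tag{5}$$
$$\|\nabla SH\|_{L^s}+\|\Pi H\|_{L^s}\le C_s\|H\|_{L^s}\qquad(1<s<\infty). \tag{6}$$
By interpolation, $C_s\le C$ for $2\le s\le3$.

**The remainder.** Let $(v,\pi)$ be any distributional solution of (4) in $D$ with $v,H\in L^1(D)$. Subtracting the equations for $(SH,\Pi H)$ shows that $\pi-\Pi H$ is harmonic, and hence that $h=v-SH$ is biharmonic. Both are therefore smooth in $D$. The interior estimate for biharmonic functions and (5) give
$$\sup_{D_1}\,(|h|+|\nabla h|)\le C\|h\|_{L^1(D)}\le C\big(\|v\|_{L^1(D)}+\|H\|_{L^1(D)}\big). \tag{7}$$

**Landau solutions** ([7, §8.2], [4, §1]). For each $b$, the $(-1)$-homogeneous field $U^b$ and its pressure $P^b$ solve (1) in $\mathbb R^3$ with $B=0$. We have $U^0=0$. For $b\ne0$, in spherical coordinates with polar angle $\varphi$ measured from $b$,
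$$U^b=\frac2{|x|}\Big[\Big(\frac{A^2-1}{(A-\cos\varphi)^2}-1\Big)e_\rho-\frac{\sin\varphi}{A-\cos\varphi}\,e_\varphi\Big].$$
Here $A>1$ is determined by
$$\frac{|b|}{16\pi}=A+\frac{A^2}2\log\frac{A-1}{A+1}+\frac{4A}{3(A^2-1)}=\sum_{k\ge0}\Big(\frac43-\frac1{2k+3}\Big)A^{-2k-1}.$$
The sum is at least $1/A$, so
$$|U^b(x)|\le C|b|/|x|\qquad\text{if }|b|\le1. \tag{8}$$

## 3. The linear estimate

**Lemma 1.** *There is an absolute constant $c\in(0,1]$ with the following property. Let $2\le q<3$ and $\alpha=(3-q)/4$. Suppose that $v$ solves (4) in distributions in $D$, and that for some $N\ge0$*
$$|v|\le \frac N{|x|},\qquad |H|\le c\alpha\frac{|v|}{|x|}+\frac N{|x|^{1/2}}\qquad\text{in }D.$$
*Then $|v|\le CN|x|^{-\alpha}$ in $D$, and $[v]_q\le CN$.*

*Proof.* We first note that
$$\int_{\mathbb R^3}\frac{dy}{|x-y|^2|y|^{1+s}}\le\frac Cs\,|x|^{-s}\qquad(0<s\le1). \tag{9}$$
Indeed, by scaling we may take $|x|=1$. The integrand is then at most $2|x-y|^{-2}|y|^{-2}$ for $|y|<2$, and at most $4|y|^{-3-s}$ for $|y|\ge2$. Also, $\int_D|x-y|^{-2}|y|^{-1/2}dy\le C$, since this integrand is at most $|x-y|^{-5/2}+|y|^{-5/2}$.

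Write $v=SH+h$. Both $v$ and $H$ have $L^1(D)$ norm at most $CN$, so (7) gives $|h|+|\nabla h|\le CN$ in $D_1$. By (5), there is an absolute constant $C_0\ge2$, independent of $c$, such that in $D_1$
$$|v|\le C_0N|x|^{-\alpha}+J|v|,\qquad\text{where}\quad Jf(x)=C_0\,c\,\alpha\int_D\frac{f(y)}{|x-y|^2|y|}\,dy. \tag{10}$$
This also holds in $D\setminus D_1$, because $|v|\le N$ there.

By (9), we can fix an absolute $c$ so small that
$$J(|x|^{-\alpha})\le\tfrac12|x|^{-\alpha},\qquad J(|x|^{-1})\le\tfrac12|x|^{-1}.$$
The operator $J$ is linear and preserves order. Starting from $|v|\le N|x|^{-1}$, induction in (10) gives
$$|v|\le 2C_0N|x|^{-\alpha}+2^{-k}N|x|^{-1}\qquad(k=0,1,2,\dots).$$
Letting $k\to\infty$ proves the pointwise bound.

It follows that $|H|\le CN(\alpha|x|^{-1-\alpha}+|x|^{-1/2})$. Since $3-(1+\alpha)q=(4-q)\alpha\ge\alpha$, we have $\int_D|x|^{-(1+\alpha)q}dx\le C/\alpha$. Hence $\|H\|_{L^q}\le CN$, and (6) gives
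$$\|\nabla v\|_{L^q(D_1)}\le\|\nabla SH\|_{L^q}+\|\nabla h\|_{L^q(D_1)}\le CN.$$
The pointwise bound controls the rest of $[v]_q$, because $\alpha\le1/4$ and $\alpha\le3/q-1$. ∎

## 4. The equations across the origin

**Lemma 2.** *Let $(u,B)$ be a very weak solution in $D^*$ satisfying (2). Then (1) holds in $D$ for some $b\in\mathbb R^3$ and some distribution $p$. Moreover,*
$$|b|\le C\,m(r)\quad(0<r<1),\qquad\text{where}\quad m(r)=a+a^2+\sup_{D_r}|x|^2|B|^2. \tag{11}$$

*Proof.* Fix $\chi\in C_c^\infty(D_1)$ equal to $1$ near $0$, and put $\chi_r(x)=\chi(x/r)$ for $0<r<1$. By (2), $u,B,F,G\in L^1(D)$, so $L_1$ and $L_2$ are defined on $C_c^\infty(D)$. If $\eta\in C_c^\infty(D_r)$, then $\|\nabla\eta\|_\infty\le r\|\nabla^2\eta\|_\infty$, and therefore
$$|L_1(\eta)|\le C\,m(r)\,r^2\|\nabla^2\eta\|_\infty,\qquad |L_2(\eta)|\le C(1+a)M\,r^2\|\nabla^2\eta\|_\infty. \tag{12}$$
Below, $O(\cdot)$ refers to $r\to0$ with the solution and the test function fixed.

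*Divergence.* For $\phi\in C_c^\infty(D)$ we have $\int u\cdot\nabla\phi=\int u\cdot\nabla(\chi_r\phi)=O(r)$. So $\operatorname{div}u=0$ in $D$, and likewise $\operatorname{div}B=0$.

*Induction equation.* Since $\operatorname{div}B=0$ in $D$ and $G$ is antisymmetric,
$$L_2(\nabla\phi)=\int(-B\cdot\nabla\Delta\phi+G:\nabla^2\phi)=0\qquad\text{for all }\phi\in C_c^\infty(D).$$
To show that $L_2(\zeta)=0$ for a given $\zeta\in C_c^\infty(D)$, we may therefore subtract $\nabla\big(\chi(x)\,\zeta(0)\cdot x\big)$ and assume $\zeta(0)=0$. Then $\|\nabla^2(\chi_r\zeta)\|_\infty=O(1/r)$. By (12), $L_2(\zeta)=L_2(\chi_r\zeta)=O(r)$, so $L_2(\zeta)=0$.

*Momentum equation.* Let $\zeta\in C_c^\infty(D)$ be solenoidal with $\zeta(0)=0$. Poincaré's formula
$$\psi(x)=\int_0^1 t\,\zeta(tx)\times x\,dt$$
gives a smooth field with $\operatorname{curl}\psi=\zeta$ that vanishes to second order at $0$. The solenoidal field $\eta=\operatorname{curl}(\chi_r\psi)$ equals $\zeta$ near $0$, and $\|\nabla^2\eta\|_\infty=O(1/r)$. By (12), $L_1(\zeta)=L_1(\eta)=O(r)$, so $L_1(\zeta)=0$.

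By linearity, there is $b\in\mathbb R^3$ such that $L_1(\zeta)=b\cdot\zeta(0)$ for every solenoidal $\zeta\in C_c^\infty(D)$. De Rham's theorem now supplies $p$.

Finally, for a unit vector $e$, take $\eta=\frac12\operatorname{curl}(\chi_r\,e\times x)$. Then $\eta(0)=e$ and $\|\nabla^2\eta\|_\infty\le Cr^{-2}$. So (12) gives $|b\cdot e|\le C\,m(r)$, which proves (11). ∎

## 5. Proof of the Theorem

Take $b$ and $p$ from Lemma 2. We begin with the estimates, which need no further regularity.

**Part (ii).** For $q<2$ we have $[v]_q\le C[v]_2$. After halving $\varepsilon_0$, it therefore suffices to treat $2\le q<3$. Put $\alpha=(3-q)/4$, so that $a\le4\varepsilon_0\alpha\le\varepsilon_0$. Each smallness condition on $\varepsilon_0$ below is absolute.

*The magnetic field.* The field $B$ solves (4) with $\pi=0$ and $H=G$, and $|G|\le2a|B|/|x|$. If $8\varepsilon_0\le c$, Lemma 1 applies with $N=M$. Since $\alpha\le1/4$, it gives
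$$[B]_q\le CM,\qquad |B|^2\le CM^2|x|^{-1/2}\quad\text{in }D. \tag{13}$$

*The force.* By (13), $m(r)\to a+a^2$ as $r\to0$, so (11) gives $|b|\le Ca$. For small $\varepsilon_0$, (8) then gives $|U^b|\le Ca/|x|$.

*The velocity.* Let $w=u-U^b$. The Dirac masses cancel, so $w$ solves (4) with $\pi=p-P^b$ and
$$H=B\otimes B-w\otimes u-U^b\otimes w.$$
By the bounds just proved,
$$|w|\le\frac{Ca}{|x|},\qquad |H|\le Ca\frac{|w|}{|x|}+\frac{CM^2}{|x|^{1/2}}.$$
For small $\varepsilon_0$ we have $Ca\le c\alpha$. Lemma 1 with $N=C(a+M^2)$ gives $[w]_q\le C(a+M^2)$. This proves (ii).

**Part (i).** Here $a$ and $M$ are arbitrary. Equation (1) determines $\nabla p$, and hence $p$ up to a constant. The pairs $(u-Eb,\ p-Q\cdot b)$ and $(B,0)$ solve (4) with $H=F$ and $H=G$ respectively. By Section 2, the remainders
$$u-Eb-SF,\qquad B-SG,\qquad p-Q\cdot b-\Pi F \tag{14}$$
are smooth in $D$. Since $F\in L^{4/3}(D)$, (6) shows that $p\in L^1_{\rm loc}(D)$.

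Smoothness in $D^*$ follows from the usual bootstrap. The space $X_k=\bigcap_{1<s<\infty}W^{k,s}_{\rm loc}(D^*)$ is closed under products. The operator $S$ maps $X_k\cap L^1(D)$ into $X_{k+1}$. To see this, take a cutoff $\theta\in C_c^\infty(D^*)$, apply (6) to the derivatives of $\theta H$, and note that $S((1-\theta)H)$ is smooth in the interior of $\{\theta=1\}$. By (2), $u,B\in X_0$. By (14) and induction, $u,B\in X_k$ for every $k$. So $u$ and $B$ are smooth in $D^*$, and by (1) so is $p$.

Finally, (1) says that $\operatorname{div}T_1=b\delta$ and $\operatorname{div}T_2=0$ in $D$. Test these identities with a radial function that equals $1$ on $D_1$ and decreases to $0$ across $1<|x|<1+\tau$. Letting $\tau\to0$ gives (3). ∎

## 6. Two complements

The scaling argument of [4] now gives Corollary 1.3 of [9] without its flux hypothesis.

**Corollary.** *If $(u,B)$ is a very weak solution in $\mathbb R^3\setminus\{0\}$ satisfying (2) there with $a\le\varepsilon_0$, then $u$ is a Landau solution and $B=0$.*

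*Proof.* The pair $(\lambda u(\lambda x),\lambda B(\lambda x))$ is a solution with the same $a$, $M$ and $b$. Part (ii) with $q=2$ gives
$$|u-U^b|+|B|\le C(a+M+M^2)(\lambda|x|)^{-1/2}\qquad(0<|x|<\lambda).$$
Let $\lambda\to\infty$. ∎

**Remark on the definition.** Testing $L_2$ only on solenoidal fields would allow an extra gradient term in the induction equation. Theorem 1.1 of [9] would then fail, even with its flux hypothesis. To see this, take $\kappa>0$ and
$$u=B=\kappa\Big(\frac{e_1}{|x|}+\frac{x_1x}{|x|^3}+2x_2^2\,e_1\Big).$$
This field is solenoidal and satisfies (2) with $a=M=18\kappa$. We have $F=G=0$ and $\Delta B=\kappa\nabla(2x_1|x|^{-3}+4x_1)$ in $D^*$. So $L_1$ and $L_2$ vanish on solenoidal test fields in $D^*$. Moreover,
$$\int_{|x|=1}T_2n=\kappa\int_{|x|=1}(e_1+x_1x-4x_2^2e_1)=4\pi\kappa\Big(1+\frac13-\frac43\Big)e_1=0.$$
Yet $|B|\ge\kappa/(2|x|)$ near $0$, so $[B]_q=\infty$ for $q>3/2$, however small $\kappa$ is. The induction equation must therefore be understood in distributions, as it is here and in the proof of Proposition 3.1 of [9].
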